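\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp parameter ranges and analytic profiles for non-isentropic cavity flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-similar Euler flows of an ideal gas in which a central cavity collapses. Jenssen and Tsikkou constructed non-isentropic flows of this type near six choices of the dimension $n$, the adiabatic index $\gamma$, the similarity exponent $\lambda$, and the density exponent $\kappa$. For every $n\geq2$ and $\gamma>1$ we determine the exact ranges of the two exponents: $1<\lambda<1+\frac n2(\gamma-1)$ and $\kappa>-\min\{n,\gamma(n-1)\}$.

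Every such $\kappa$ is attained by a real-analytic flow, with no non-degeneracy hypothesis and no numerical input. Every such $\lambda$ is attained by non-isentropic flows of any finite smoothness, and all but countably many are attained by analytic flows. For $\gamma\leq\frac n{n-1}$ we characterize the admissible pairs $(\lambda,\kappa)$ by an explicit inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\subsection{Setup and goal}
Smooth radial flow of an ideal polytropic gas in $\RR^n$, $n\geq2$, is governed by
\begin{equation}\label{euler}
\begin{aligned}
\rho_t+u\rho_r+\rho\big(u_r+\tfrac{(n-1)u}{r}\big)&=0,\\
u_t+uu_r+\tfrac1{\gamma\rho}(\rho c^2)_r&=0,\\
c_t+uc_r+\tfrac{\gamma-1}2c\big(u_r+\tfrac{(n-1)u}{r}\big)&=0.
\end{aligned}
\end{equation}
Here $\rho$, $u$, $c$ are density, radial velocity, and sound speed, $\gamma>1$ is the adiabatic index, and the pressure is $p=\rho c^2/\gamma$. In the notation of \cite{laz,jt}, self-similar solutions have the form
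\begin{equation}\label{ansatz}
x=\frac t{r^\lambda},\qquad \rho=r^\kappa R(x),\qquad
u=-\frac{r^{1-\lambda}}\lambda\frac{V(x)}x,\qquad
c=-\frac{r^{1-\lambda}}\lambda\frac{C(x)}x .
\end{equation}
Throughout, $t\le0$ and $\lambda>1$. The gas occupies $\{x_0<x\leq0\}$ and surrounds a vacuum of radius $r_0(t)=(t/x_0)^{1/\lambda}$, which disappears at $t=0$. The flow is isentropic exactly when $\kappa(\gamma-1)+2(\lambda-1)=0$.

The phase plane analysis of \eqref{ansatz} goes back to Guderley \cite{gud}. Isentropic cavities were studied by Hunter \cite{hun}, Brushlinskii and Kazhdan \cite{bk}, and Lazarus \cite{laz}. The first rigorous non-isentropic examples are due to Jenssen and Tsikkou \cite{jt}. They gave ten sufficient conditions on $(n,\gamma,\lambda,\kappa)$ and verified them for one pair $(\lambda,\kappa)$ in each of the cases $n=2,3$, $\gamma=\frac75,\frac53,3$, and hence for nearby values. They did not determine which parameters are allowed.

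Our goal is to find the exact ranges of $\lambda$ and $\kappa$ for all $n$ and $\gamma$, and to realize them by flows that are as regular as possible.

\subsection{Regularity at the sonic point}
The profile of a cavity flow must pass through a sonic point, where the similarity ODEs degenerate. In \cite{jt} this point is a node, and a trajectory through a node usually has only finitely many derivatives there. Analyticity at the sonic point is the classical criterion for selecting $\lambda$ \cite{hun,laz}.

For converging shocks with $1<\gamma\leq3$, analytic profiles were obtained by Jang, Liu, and Schrecker \cite{jls}. Merle, Rapha\"el, Rodnianski, and Szeftel \cite{mrrs} constructed smooth isentropic implosions without a cavity by letting the node approach a saddle; see also \cite{bcg}, and \cite{csv} for non-isentropic implosions. The argument of \cite{mrrs} requires that a certain series does not vanish. Kristiansen and Szmolyan \cite{ks} related the underlying mechanism to the non-analyticity of the center manifold of the limiting saddle-node. Recently Kim \cite{kim} adapted \cite{mrrs} to isentropic cavities with $n-1<\frac2{\gamma-1}<n$, again under a non-vanishing hypothesis.

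We also use the idea from \cite{mrrs} of working near a saddle-node, but we need no hypothesis of this kind. Instead, we show that the construction can fail only if analyticity persists on a whole interval of parameters, and we then rule this out.

\section{Outline and main result}\label{outline}
We use the abbreviations
\[
m=n-1,\quad \mu=\lambda-1,\quad N=n+\kappa,\quad K=1+\tfrac n2(\gamma-1),\quad
W_4=1-\tfrac\lambda K,\quad \eta=\gamma m-n .
\]

\begin{definition}\label{def}
A \emph{cavity flow} with exponents $(\lambda,\kappa)$ is a solution of \eqref{euler} of the form \eqref{ansatz}, with $R,V,C\in C^1(x_0,0)$ for some $x_0\in(-\infty,0)$ and $R,C>0$, such that
\begin{itemize}
\item $V\to-1$ and $RC^2\to0$ as $x\downarrow x_0$;
\item $(V,C)\to(0,0)$ as $x\uparrow0$;
\item mass and energy are locally finite for $t<0$ and in the limiting state at $t=0$.
\end{itemize}
It is \emph{analytic} if $V$ and $C^2$ are real-analytic on $[x_0,0]$ and $R$ is real-analytic on $(x_0,0]$.
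\end{definition}

The first condition says that the interface is a material surface with zero pressure. Since $\lambda>1$, its acceleration is finite and non-zero for $t<0$, and $u$ and $c$ blow up at collapse. Thus cavity flows have all the properties listed in \cite[Theorem 2.1]{jt}, except that we also allow constant entropy.

For $1<\lambda<K$ define
\begin{equation}\label{kstar}
\kappa_*(\lambda)=
\begin{cases}
2\mu-\gamma(\sqrt m-\sqrt\mu)^2&\text{if }\sqrt{\mu/m}\leq W_4,\\[2pt]
2\mu+\gamma\lambda\big(\frac\mu{K-\lambda}-\frac mK\big)&\text{if }\sqrt{\mu/m}\geq W_4.
\end{cases}
\end{equation}
This function increases continuously from $-\gamma m$ to $+\infty$ (Section \ref{sonic_pts}).

\begin{theorem}\label{thm}
Let $n\geq2$ and $\gamma>1$.
\begin{enumerate}
\item[(i)] The exponents of every cavity flow satisfy
\begin{equation}\label{nec}
1<\lambda<1+\tfrac n2(\gamma-1),\qquad \kappa>2(\lambda-1)-n,\qquad \kappa\geq\kappa_*(\lambda).
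\end{equation}
In particular, $\kappa>-\min\{n,\gamma(n-1)\}$.
\item[(ii)] For every $\kappa>-\min\{n,\gamma(n-1)\}$ there is a $\lambda$ for which an analytic cavity flow exists. If $\gamma\leq\frac n{n-1}$ or $\kappa\geq2(n-1)$, there are infinitely many such $\lambda$.
\item[(iii)] For every $\lambda\in(1,1+\frac n2(\gamma-1))$ and every integer $k\geq1$, non-isentropic cavity flows of class $C^k$ exist for all sufficiently large $\kappa$. For all but countably many of these $\lambda$, an analytic cavity flow exists for some $\kappa$.
\item[(iv)] If $\gamma\leq\frac n{n-1}$, a cavity flow with exponents $(\lambda,\kappa)$ exists if and only if
\[1<\lambda<1+\tfrac n2(\gamma-1)\qquad\text{and}\qquad\kappa>\kappa_*(\lambda).\]
If $\gamma>\frac n{n-1}$, some pairs satisfy all of \eqref{nec} strictly but admit no cavity flow.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{nec}, an isentropic cavity flow has $-n/\gamma<\kappa<0$. Also, for fixed $\kappa$ at most one $\lambda$ is isentropic. Hence (ii) gives, for all $n$ and $\gamma$, analytic non-isentropic flows with $\kappa=0$ (uniform density and unbounded pressure at collapse), as well as some with $\kappa<0$ (unbounded density).
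\end{remark}

\begin{remark}
We do not assume that $c\to0$ at the interface; this is proved in Lemma \ref{interface}. So the behavior called Case (III) in \cite{jt}, zero pressure at non-zero temperature, does not occur in cavity flows. The density behaves like the distance to the interface raised to the power $\beta-1$, where
\begin{equation}\label{beta}
\beta=\frac{\gamma N}{n(\gamma-1)-2\mu}.
\end{equation}
If $\gamma\geq\frac n{n-1}$ and $\kappa$ is close to $-n$, the flows in (ii) have $\beta<1$. Their density is unbounded at the interface, whereas it vanishes there for the flows in \cite{jt}.
\end{remark}

\begin{remark}
Two questions remain open. For $\gamma>\frac n{n-1}$ we determine both projections of the set of admissible pairs $(\lambda,\kappa)$, but not the set itself. We also do not know whether the countable exceptional set in (iii) is empty.
\end{remark}

Sections \ref{ss} and \ref{sonic} reduce the problem to the continuation of one trajectory $\Gamma$ across the sonic line. Part (i) is proved in Section \ref{restrict}. Section \ref{trap} follows $\Gamma$ on both sides of the sonic line, and Section \ref{analytic} treats analytic passage through a node. Section \ref{conclude} completes the proof, and Section \ref{examples} gives examples.

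\section{Self-similar cavity flows}\label{ss}
\subsection{Similarity ODEs}
Let $s=-\lambda^{-1}\log|x|\in(s_0,\infty)$, and put $W=1+V$, $M=RW$, $P=RC^2$, and $B(W)=2K(W_4-W)$. Substituting \eqref{ansatz} into \eqref{euler} gives
\begin{align}
M_s&=NR(1-W),\label{mass}\\
P_s+\gamma MW_s&=\gamma R(1-W)(W+\mu)-(\kappa+2)P,\label{mom}\\
2WC_s+(\gamma-1)CW_s&=BC.\label{ener}
\end{align}
Where $W>0$ we set
\[Y=C^2/W=P/M,\qquad \delta=Y-W,\qquad \Phi=YW^\gamma .\]
The \emph{sonic line} $\{\delta=0\}$ separates the subsonic region $\{\delta>0\}$ from the supersonic region $\{\delta<0\}$. Define
\begin{align}
A(W)&=\tfrac1\gamma(N+2KW_4)-nW,\notag\\
h(W)&=(1-W)(W+\mu)-WA=(1-W)(\mu-mW)-\tfrac{\kappa-2\mu}\gamma W,\label{h}\\
g(W,Y)&=\delta A-h=YA-(1-W)(W+\mu).\notag
\end{align}
Eliminating $R$ from \eqref{mom}, we obtain
\begin{equation}\label{sys}
\delta W_s=g,\qquad (\log\Phi)_s=B/W .
\end{equation}
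Conversely, \eqref{sys} and \eqref{mass} imply \eqref{mom} and \eqref{ener}. With $ds=W\delta\,d\tau$, the system \eqref{sys} becomes polynomial:
\begin{equation}\label{poly}
\dot W=Wg,\qquad \dot Y=Y(B\delta-\gamma g).
\end{equation}
In the supersonic region $s$ and $\tau$ run in opposite directions. We shall often use that $g$ is affine in $Y$, and negative when $Y=0$ and $0<W<1$. We also record the identity
\begin{equation}\label{T}
(\gamma+1)A-B+h'\equiv T:=N+1-\mu .
\end{equation}
Critical points are labeled as in \cite{laz,jt}.

\subsection{The critical point $P_1$}\label{P1}
Near $P_1$, where $(W,Y)=(1,0)$, the system \eqref{sys} is analytic in $(V,C)$ and reads
\[V_s=-\lambda V+O(V^2+C^2),\qquad C_s=C\big(-\lambda+O(|V|+C^2)\big).\]
By Poincar\'e's linearization theorem, a solution tending to $P_1$ is analytic in $x=-e^{-\lambda s}$ at $x=0$. The second equation shows that $C/x$ has a non-zero limit, and \eqref{mass} shows that $R$ is analytic and positive at $x=0$. At $t=0$ the mass and energy densities are therefore positive multiples of $r^\kappa$ and $r^{\kappa-2\mu}$. Both are locally integrable exactly when
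\begin{equation}\label{energy}
N>2\mu ,
\end{equation}
which is condition (A) of \cite{jt}. Note that $N\geq2\mu$ implies $T>0$.

\subsection{Boundary conditions and the adiabatic integral}
\begin{lemma}\label{interface}
In every cavity flow $W>0$, $\lambda<K$, and $Y\to\sigma:=\gamma\mu/N$ as $s\downarrow s_0$.
\end{lemma}
\begin{proof}
By \eqref{mass} and \eqref{energy}, $(e^{Ns}M)_s=Ne^{Ns}R>0$. Hence $W\neq0$ near $s_0$, where \eqref{mass} and \eqref{ener} give the adiabatic integral
\begin{equation}\label{adiab}
C^2|W|^{\gamma-1}=\text{const}\cdot|M|^{2KW_4/N}e^{-2\lambda s}.
\end{equation}
Multiply by $|M|$. The left side becomes $P|W|^\gamma$, which tends to $0$, while the exponent of $|M|$ becomes $(N-2\mu+n(\gamma-1))/N>0$. So $M\to0$, and monotonicity gives $M>0$ and $W>0$ for all $s>s_0$.

Next, \eqref{mass} and \eqref{mom} yield
\[\big(e^{(\kappa+2)s}(P+\gamma MW)\big)_s=\gamma e^{(\kappa+2)s}R\,(\mu+O(W)).\]
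L'H\^opital's rule, with denominator $e^{Ns}M$, shows that $Y+\gamma W\to\gamma\mu/N$. The left side of \eqref{adiab} thus tends to $0$, which forces $W_4>0$.
\end{proof}

\subsection{The critical point $P_2$ and the strategy}\label{strategy}
From now on $1<\lambda<K$ and $N>0$. The point $P_2=(0,\sigma)$ is a hyperbolic saddle of \eqref{poly}. Its eigenvalues are $-\gamma\mu$, along $\{W=0\}$, and $g(P_2)=2KW_4\mu/N>0$. Let $\Gamma$ be the branch of its unstable manifold in $\{W>0\}$; this is the trajectory singled out in \cite{jt}. Compact arcs of $\Gamma$ depend analytically on the parameters. By Lemma \ref{interface}, every cavity flow starts along $\Gamma$.

Conversely, on $\Gamma$ the function $Y$ is analytic in $W$ at $W=0$, and $W_s\to2KW_4/\gamma>0$. So $P_2$ corresponds to a finite $s_0$, at which $W$ and $Y$ are analytic. By \eqref{mass}, $M$ is $(s-s_0)^\beta$ times a positive analytic function, with $\beta>0$ as in \eqref{beta}. Hence $P=YM\to0$, and $R$ is integrable near $s_0$.

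Thus, when \eqref{energy} holds, cavity flows correspond to positive $C^1$ solutions of \eqref{sys} that start along $\Gamma$ and tend to $P_1$. Such a solution begins in the subsonic region and ends in the supersonic region. By \eqref{sys}, it can meet the sonic line only at a zero of $h$. Its regularity is decided there.

\section{Critical points on the sonic line}\label{sonic}
\subsection{The points $P_6$ and $P_8$}\label{sonic_pts}
When $h$ has positive zeros we denote them by $W_-\leq W_+$; then $mW_-W_+=\mu$. We write
\[w=W_-,\qquad P_6=(W_-,W_-),\qquad P_8=(W_+,W_+),\qquad \bar W=\min\{W_+,W_4\}.\]
Formula \eqref{kstar} says that
\[\kappa_*=\min_{0<W\leq W_4}\big[2\mu+\gamma(1-W)(\tfrac\mu W-m)\big].\]
The bracket increases strictly with $\mu$, while $W_4$ decreases. So $\kappa_*$ is strictly increasing, and by \eqref{kstar} its range is $(-\gamma m,\infty)$. Comparison with \eqref{h} gives:
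\begin{itemize}
\item $\kappa\geq\kappa_*$ if and only if $h$ has a zero in $(0,W_4]$;
\item if $\kappa>\kappa_*$ then $w<\bar W$, and if $\kappa=\kappa_*$ then $w=\bar W$.
\end{itemize}

Let $z\in(0,1)$ be a zero of $h$, so that $A(z)=(1-z)(z+\mu)/z>0$. In the coordinates $(W,\delta)$, the linearization of \eqref{poly} at $W=Y=z$ is
\begin{equation}\label{lin}
z\begin{pmatrix}-h'&A\\(\gamma+1)h'&B-(\gamma+1)A\end{pmatrix}.
\end{equation}
By \eqref{T} its eigenvalues are $-zE$, where $E$ is a root of
\[\chi(E)=E^2-TE-Bh'.\]
The corresponding eigendirection is $\delta=\ell(z-W)$, with $\ell=(E-h')/A$.

Suppose $T>0$ and $\kappa>\kappa_*$. Then $P_6$ is a sink, and $P_8$ is a saddle if $W_+<W_4$. If instead $\kappa=\kappa_*$, the roots at $P_6$ are $0$ and $T$. When the roots are real and distinct, we call the direction of the larger one \emph{strong} and the other \emph{weak}.

In all these cases a positive root $E$ has $\ell>0$. This is clear if $h'\leq0$, and at the saddle it follows from $\chi(h')=-(\gamma+1)Ah'<0$. Along a trajectory tangent to such a direction,
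\begin{equation}\label{speed}
W_s=A-h/\delta\longrightarrow A+h'/\ell=E/\ell>0 .
\end{equation}
Hence an invariant $C^k$ (or analytic) arc with this tangent carries a $C^k$ (or analytic) solution of \eqref{sys} from the subsonic to the supersonic region.

\subsection{Lines through a sonic point}
Let $z>0$ be a zero of $h$, so that $h=(z-W)(\mu/z-mW)$. On the line $\delta=\ell(z-W)$, $\ell>0$, the speed $W_s=A-(\mu/z-mW)/\ell$ is affine in $W$. The direction in which solutions cross this line is given by the sign of
\begin{equation}\label{Psi}
\Psi_\ell(W):=W(\delta+\ell W)_s=BY-\big(\gamma Y+(1-\ell)W\big)W_s .
\end{equation}
This is a polynomial of degree at most two, in which $W^2$ has the coefficient $m(\ell-1)(\gamma+1-2\ell)/\ell$. Direct calculation gives
\begin{align}
\Psi_\ell(0)&=\gamma\mu-N\ell z,\qquad \ell A(z)\,\Psi_\ell(z)=z\,\chi\big(\ell A(z)+h'(z)\big),\label{ends}\\
\Psi_1(W)&=z\big[\eta+(\gamma-2)\mu-\gamma mz-(2+\eta)W\big].\label{Psi1}
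\end{align}
Note that $2+\eta>0$. By \eqref{ends}, $\Psi_\ell(0)<0$ means that $P_2$ lies below the line. If $z<1$ and $\Psi_\ell(z)<0$, the roots of $\chi$ are real and distinct, and $\ell$ lies strictly between the weak and strong values.

\subsection{Normal form at a node}\label{nf}
We use the Poincar\'e--Dulac theorem with parameters \cite{bru}; see also \cite{iy}. Consider a real-analytic family of planar vector fields with a hyperbolic sink, whose eigenvalues at a given parameter value are real with ratio $\nu\geq1$. For nearby parameter values there are local coordinates $\xi=(\xi_1,\xi_2)$, analytic also in the parameters, in which the family has the form
\begin{align}
&\dot\xi=\mathsf M\xi&&\text{if }\nu\notin\{2,3,\dots\},\label{nf1}\\
&\dot\xi_1=-e_1\xi_1,\quad\dot\xi_2=-e_2\xi_2+e_3\xi_1^k&&\text{if }\nu=k\in\{2,3,\dots\}.\label{nf2}
\end{align}
Here $\mathsf M,e_1,e_2,e_3$ are analytic in the parameters. When $\nu>1$, all trajectories off the strong manifold $\{\xi_1=0\}$ have the form $\xi_2=|\xi_1|^\nu(C_1+C_2\log|\xi_1|)$ in eigencoordinates. Two of them, on opposite sides of the sink, therefore join to a $C^j$ arc for every integer $j<\nu$.

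\section{Restricting $\lambda$ and $\kappa$ in terms of $n$ and $\gamma$}\label{restrict}
\begin{lemma}\label{triangle}
Let $W_4\leq z\leq1$, $h(z)\leq0$, and $\ell=\frac{\gamma+1}2$. As long as $\Gamma$ is subsonic, it stays in the triangle
\[\mathcal T=\{0<W<z,\ 0<\delta<\ell(z-W)\}.\]
It cannot reach the vertex $W=Y=z$ at a finite value of $s$.
\end{lemma}
\begin{proof}
Put $\theta=\frac{\gamma-1}2$ and $v=1-z$. Suppose first that $h(z)=0$. Then $\Psi_\ell$ is affine. With $B=B(z)=2(n\theta v-z-\mu)$ we find
\begin{align*}
-\Psi_\ell(0)&=\ell\big[\gamma v(z+\mu)+(n-2)z^2-zB\big]-\gamma\mu,\\
-\Psi_\ell(z)&=\ell v(z+\mu)+mz^2-\mu-zB .
\end{align*}
For fixed $z$ these are affine in $\mu$, with the positive slopes $\gamma\theta v+z$ and $\theta v+z$. The assumption $z\geq W_4$ means $\mu\geq n\theta v-z$. Inserting this value and using $v+z=1$ and $\ell>\gamma/2$, we get
\[-\Psi_\ell(0)\geq\gamma n\big(\theta^2v^2-\theta vz+\tfrac12z^2\big)>0,\qquad
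-\Psi_\ell(z)\geq n\big(\theta^2v^2-\theta vz+z^2\big)>0 .\]
So $\Gamma$ starts below the upper side of $\mathcal T$ and cannot cross it.

The case $h(z)<0$ arises from this one by increasing $\kappa$ at fixed $\mu$. This lowers $\sigma$. It also increases $W_s$ at each subsonic point, and so decreases the right side of \eqref{Psi}. The conclusion persists.

Finally, along the upper side $\frac{d}{dW}\log\Phi=\gamma/W-\theta/Y\geq\ell$. Hence $\phi:=\log(z^{\gamma+1}/\Phi)\geq\ell(z-W)$ in $\mathcal T$. Since $-\phi_s=B/W\leq2K(z-W)/W$, near the vertex $\phi$ decays at most exponentially in $s$.
\end{proof}

\begin{proposition}\label{first}
A cavity flow first meets the sonic line at a zero of $h$ in $(0,W_4)$.
\end{proposition}
\begin{proof}
If $h>0$ on $[W_4,1]$, then $g=-Yh(1)<0$ on $\{W=1\}$. So $W<1$ while the flow is subsonic, and the claim follows. Otherwise apply Lemma \ref{triangle} with the smallest $z\in[W_4,1]$ at which $h\leq0$.
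\end{proof}

Together with \eqref{energy} and Lemma \ref{interface}, this proves Theorem \ref{thm}(i).

\section{Trapping regions and the crossing of the sonic line}\label{trap}
In this section $1<\lambda<K$, $N\geq2\mu$, and $\kappa\geq\kappa_*$.

\subsection{The subsonic arc}
\begin{lemma}\label{arc}
The maximal initial arc of $\Gamma$ in $\{\delta>0,\ W<W_4\}$ lies in $\{g>0\}$, and so is a graph over an interval $(0,\hat W)$. Exactly one of the following holds.
\begin{itemize}
\item $\Gamma$ \emph{lands}: the arc ends at $(\hat W,\hat W)$, where $w\leq\hat W\leq\bar W$, and $\hat W<W_4$ unless $w=W_4$.
\item $\Gamma$ \emph{overshoots}: $W_+<\hat W\leq W_4$.
\end{itemize}
If $N=2\mu$, then $\Gamma$ overshoots.
\end{lemma}
\begin{proof}
We have $g(P_2)>0$. At a first zero of $g$ on the arc we would have $A>0$ and $\dot g=AYB\delta>0$, which is impossible.

Suppose $\hat W\leq W_+$. Since $h(\bar W)\leq0$, we have $A\geq A(\bar W)>0$ on $[0,\hat W]$. Thus $d\log\Phi/d\log W=B\delta/g$ is positive, and it is bounded for large $Y$. So the arc has a finite endpoint. If $\hat W<W_4$ this endpoint is sonic, because $\dot\Phi\neq0$ at subsonic points with $0<W<W_4$. If $\hat W=W_4$ it is sonic by Lemma \ref{triangle}. In both cases $g\geq0$ gives $h(\hat W)\leq0$. If $w<\hat W=W_4$, then $W_s\geq A$ near the endpoint, contradicting the last claim of Lemma \ref{triangle}.

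Let $N=2\mu$, and consider Sedov's energy integral \cite{sed}, which here is the curve $Y=(K-1)(1-W)^2/A$, $0\leq W<\frac{\gamma-1}\gamma$. It contains $P_2$, and on it $g=\frac12(1-W)B$. Substitution in \eqref{poly} shows that it is invariant. On this curve
\[\tfrac2nA\delta=(\gamma+1)W^2-\tfrac{2(\gamma^2-1)}\gamma W+\gamma-1,\]
and the right side has no real zero. So $\Gamma$ cannot land.
\end{proof}

\subsection{The supersonic arc}
We say that a solution of \eqref{sys} \emph{escapes} if it reaches a point with $\delta<0$, $g<0$, and $\bar W\leq W\leq W_4$.

\begin{lemma}\label{escape}
After it escapes, a solution remains supersonic, crosses $\{W=W_4\}$ transversally, and tends to $P_1$ as $s\to\infty$.
\end{lemma}
\begin{proof}
For $W_+<W\leq W_4$ we have $g<0$ both at $Y=0$ and at $Y=W$, and hence in between. On this part of the sonic line $\dot\delta=(\gamma+1)Wh>0$, so supersonic solutions move away from it as $s$ increases. The solution therefore reaches $W=W_4$ with $\delta<0$ and $g<0$.

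Let $\Phi_0<W_4^{\gamma+1}$ be the value of $\Phi$ there. The set $\{W\geq W_4,\ 0\leq\Phi\leq\Phi_0\}$ has positive distance from the sonic line. It is a trapping region, since $\Phi_s\leq0$ in it and $W_s>0$ on its left side. In it $W_s<0$ for large $W$, so the solution is bounded. By LaSalle's principle its limit set lies in $\{Y=0\}$. There $W_s=(1-W)(W+\mu)/W$, so the limit set is $P_1$.
\end{proof}

\subsection{Crossing at a node}
\begin{lemma}\label{node}
Let $N>2\mu$ and $\kappa>\kappa_*$, and let $P_6$ be a node with $\nu>1$. Suppose that $\Gamma$ lands at $P_6$ along the weak direction, and that the supersonic branch of the strong manifold escapes. Then there is a one-parameter family of cavity flows, of class $C^k$ for all $k<\nu$.
\end{lemma}
\begin{proof}
Take a point on this branch close to $P_6$, and move it slightly upward. By Lemma \ref{escape} and continuous dependence, the solution through the new point also escapes. By the normal form, it leaves $P_6$ along the weak direction and within $\{W>w,\ \delta<0\}$. Join it to $\Gamma$, and apply Section \ref{nf} and \eqref{speed}.
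\end{proof}

\subsection{Crossing along a separatrix}
\begin{lemma}\label{shoot}
\begin{enumerate}
\item[(a)] Let $N>2\mu$ and $W_+<W_4$. If $\Gamma$ lands at $P_8$ along the strong direction, there is an analytic cavity flow. The case $P_6=P_8$ is included.
\item[(b)] Let $(\mu,\kappa)$ move along a closed segment, with $N>2\mu$ and $\kappa>\kappa_*$ except possibly at the initial point. If $\Gamma$ overshoots at the initial point but not at the final point, an analytic cavity flow exists for some point of the segment.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $\Gamma$ lies on the stable, or strong stable, manifold of $P_8$, which is analytic. By \eqref{speed}, its other branch enters $\{W>W_+,\ \delta<0,\ g<0\}$, and so escapes.

(b) Overshooting is an open condition. Consider the first parameter at which it fails. Landing with $\hat W<W_+$ is also an open condition there: either the orbit of \eqref{poly} crosses the sonic line transversally, or it tends to the sink $P_6$. Hence $\hat W=W_+$ at this parameter. Lemma \ref{arc} gives $W_+<W_4$, so $P_8$ is a saddle and (a) applies.
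\end{proof}

\section{Analytic passage through the node $P_6$}\label{analytic}
\subsection{A node close to a saddle}
Let $q\in\{1,2\}$, and let $f(z,y,\eps)$ be real-analytic near the origin, with $f(0)=0$ and $f_y(0)=-b<0$. Consider
\begin{equation}\label{model}
z(\eps-z^q)\frac{dy}{dz}=q\,f(z,y,\eps).
\end{equation}
For small $\eps>0$ there is a saddle over $z=0$ and a node over $z=\eps^{1/q}$.

For small complex $\eps$ with $\re\eps>0$, the index $qf_y/\eps$ at the singular point over $z=0$ is not a positive integer. By the Briot--Bouquet theorem \cite{hille}, \eqref{model} has a unique solution $y^S$ through this point that is holomorphic at $z=0$. It depends holomorphically on $\eps$.

The next proof uses complex time, a standard tool for unfoldings of saddle-nodes \cite{rt}, and counts zeros in the spirit of Carlson's theorem.

\begin{lemma}\label{unfold}
Let $y^\Gamma(z,\eps)$ be a solution of \eqref{model} that is real-analytic in a neighborhood of $\{0<z<z_0,\ \eps=0\}$, and suppose $y^\Gamma(z,0)\to0$ as $z\downarrow0$. For small $\eps>0$, both $y^\Gamma$ and $y^S$ extend along the real axis up to the node, from opposite sides, and one of the following holds.
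\begin{enumerate}
\item[(a)] For all small $\eps>0$, $y^\Gamma$ continues analytically across $z=\eps^{1/q}$.
\item[(b)] For a sequence $\eps_j\downarrow0$, $y^\Gamma$ continues analytically across $z=\eps_j^{1/q}$, and $y^\Gamma<y^S$ immediately beyond this point.
\end{enumerate}
Given $\varrho>0$, for small $\eps$ we have $|y^S|\leq\varrho$ on $[0,\eps^{1/q})$ and $|y^\Gamma|\leq\varrho$ near the node.
\end{lemma}
\begin{proof}
\emph{Step 1: complex time.} Introduce $\zeta$ by
\[z^q=\frac\eps{1-e^{-\eps\zeta}},\]
with $z>0$ for $\zeta,\eps>0$, and continue this branch along the paths below. Then \eqref{model} becomes $dy/d\zeta=f$.

Take $\varrho$ small, and then $\varrho_1\leq\varrho$, so that for complex $|y|\leq\varrho$ and $|z|,|\eps|\leq\varrho_1$,
\begin{equation}\label{small}
|f_y+b|\leq b/8,\qquad |f+by|\leq b\varrho/4 .
\end{equation}
Call a path in the $\zeta$-plane \emph{admissible} if $|z|\leq\varrho_1$ along it and its direction has argument in $[-\frac\pi4,\frac\pi4]$. By \eqref{small}, the disc $|y|\leq\varrho$ is forward invariant along admissible paths.

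There is an absolute constant $c_0>0$ such that $|1-e^\omega|\geq c_0\min\{1,|\omega|\}$ whenever $|\im\omega|\leq\pi$ or $\re\omega\geq\frac12$. So if $L$ is large and $|\eps|L\leq1$, then $|z|\leq\varrho_1$ at all points satisfying
\begin{equation}\label{good}
|\zeta|\geq L/2,\qquad\text{and either}\quad|\im(\eps\zeta)|\leq\pi\quad\text{or}\quad\re(\eps\zeta)\leq-\tfrac12 .
\end{equation}
Fix such an $L$ with $|y^\Gamma(L^{-1/q},0)|<\varrho$. In what follows $|\eps|<\eps_0$, where $\eps_0$ is small in terms of $L$.

\emph{Step 2: a bounded holomorphic function.} Let $\psi=\arg\eps\in(-\frac\pi2,\frac\pi2)$. Follow the half-line $\zeta=-L-le^{-i\psi/2}$ from $l=\infty$, where $z\to0$, to $l=0$. Then follow the segments from $-L$ to $iL$ and from $iL$ to $L$.

This path satisfies \eqref{good}. Indeed, on the half-line $-\eps\zeta=\eps L+|\eps|le^{i\psi/2}$, and the first or second alternative holds according as $|\eps|l\leq1$ or $|\eps|l\geq1$. So the path is admissible, and $y^S$ continues along it with $|y^S|\leq\varrho$. Consequently
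\[\Delta(\eps)=(y^\Gamma-y^S)\big|_{\zeta=L}\]
is bounded and holomorphic in the half-disc $\{|\eps|<\eps_0,\ \re\eps>0\}$.

\emph{Step 3: real $\eps>0$.} Put $H=\pi/\eps$, and consider the simply connected set
\[\Omega=\{0\leq\im\zeta\leq H,\ |\re\zeta|+\im\zeta\geq L\}.\]
It satisfies \eqref{good}, and each of its points is reached from $\re\zeta=-\infty$ by an admissible path in $\Omega$. So $y^S$ is holomorphic on $\Omega$, with $|y^S|\leq\varrho$. The line $\im\zeta=H$ corresponds to $0<z<\eps^{1/q}$, and $y^S$ is real on it. Likewise $y^\Gamma$ extends, with $|y^\Gamma|\leq\varrho$, to the part of $\Omega$ where $0\leq\arg(\zeta-L)\leq\frac\pi4$. It is real on $[L,\infty)$, where $z>\eps^{1/q}$.

Let $\zeta_1=L+(1+i)H$, and suppose that $y^\Gamma(\zeta_1)$ is real. Then $y^\Gamma$ is real on both horizontal sides of the half-strip $\Omega\cap\{\re\zeta\geq L+H\}$. In the local coordinate $e^{-\eps\zeta}=1-\eps z^{-q}$, this half-strip is a punctured half-disc centered at $z=\eps^{1/q}$. By reflection and boundedness, $y^\Gamma$ is analytic there.

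On the segment $[L,\zeta_1]$, the difference $y^\Gamma-y^S$ solves a linear homogeneous equation whose coefficient is within $b/8$ of $-b$. Hence
\begin{equation}\label{phase}
(y^\Gamma-y^S)(\zeta_1)=\Delta(\eps)e^{\Lambda(\eps)},\qquad \im\Lambda(\eps)\leq-\frac{\pi b}{2\eps},
\end{equation}
with $\Lambda$ continuous. If $\Delta\equiv0$ we obtain (a). If $\Delta e^\Lambda$ is real and negative along a sequence $\eps_j\downarrow0$, we obtain (b).

\emph{Step 4: counting zeros.} Suppose that neither is the case. At least one of the bounded holomorphic functions $\Delta(\eps)\pm\overline{\Delta(\bar\eps)}$ is not identically zero. By the Blaschke condition in the disc $|\eps-\eps_0/2|<\eps_0/2$, its zeros in $(0,\eps_0/2)$ have a finite sum. So the number of its zeros in $(\eps,\eps_0/2)$ is $o(1/\eps)$.

On a real interval free of these zeros, $\Delta$ stays in an open half-plane bounded by a coordinate axis. For small $\eps$, $\Delta e^\Lambda$ avoids the negative axis. Thus $\im\Lambda$ oscillates by at most $3\pi$ on each such interval. It follows that $\im\Lambda=o(1/\eps)$, contradicting \eqref{phase}.
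\end{proof}

\subsection{Application to the similarity ODEs}
Let $\mathcal A$ be the set of $(\mu,\kappa)$, with $N>2\mu$ and $\kappa>\kappa_*$, for which $\Gamma$ lands at $P_6$ and its graph continues analytically across $W=w$. Let $\mu_0$ be the unique solution of $\sqrt{\mu/m}=W_4$.

\begin{proposition}\label{alternative}
Consider a parameter point with $N>2\mu$ and $\kappa=\kappa_*$ at which $\Gamma$ lands at $P_6$, but not along the strong direction. Approach it from $\{\kappa>\kappa_*\}$ along the line $\kappa=\mathrm{const}$, or, if $\mu\neq\mu_0$, along the line $\mu=\mathrm{const}$. Then either all nearby points of this half-line belong to $\mathcal A$, or analytic cavity flows exist for a sequence of its points converging to the given one.
\end{proposition}
\begin{proof}
We take the slope $J=d\log\Phi/d\log W=B/W_s$ as the unknown. With $\Pi=AJ-B$, \eqref{sys} gives
\[\delta=hJ/\Pi,\qquad \frac{d\delta}{dW}=J-\gamma-1+(J-\gamma)\frac\delta W .\]
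Eliminating $\delta$, we obtain
\begin{equation}\label{Jeq}
Bh\,\frac{dJ}{dW}=\mathcal F:=h'J\Pi-(J-\gamma-1)\Pi^2+hJ\Big(nJ-2K-(J-\gamma)\frac\Pi W\Big).
\end{equation}
Conversely, where $B,J,\Pi>0$, an analytic solution of \eqref{Jeq} gives an analytic solution of \eqref{sys}, with $\delta=hJ/\Pi$ and $W_s=B/J>0$. This includes the point $W=w$.

At the limiting parameter, $P_6$ has one zero and one negative eigenvalue. An orbit that tends to such a point off the strong stable manifold lies on a center manifold (see \cite[Chapter 2]{dla}). So along $\Gamma$ we have $d\delta/dW\to h'/A$, that is,
\[J\to J_*:=\gamma+1+h'/A=(T+B)/A>0 .\]
Since $h=Bh'=0$ at $P_6$, at $(w,J_*)$ we have $\Pi=T$, $\mathcal F=0$, and $\mathcal F_J=-T^2$.

Put $y=J-J_*$. Note that $Bh=2Km(w-W)(W_+-W)(W_4-W)$, and that $\partial_\mu h=1-W+2W/\gamma>0$ on $[0,1]$.

If $\mu\neq\mu_0$, exactly two zeros of $Bh$ merge. Solving $h(w)=0$ for the varying parameter, we may use $w$ as an analytic coordinate on either line. At the limit $d\mu/dw\geq0$, with equality if $h'(w)=0$. Since $W_+=\mu/(mw)$, the quantity $\eps=\bar W-w$ has a negative derivative there, so it is also an analytic coordinate. We take $z=\bar W-W$ and $q=1$.

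If $\mu=\mu_0$, all three zeros merge. Write $h/m=\xi^2-2b_1\xi-b_0$, with $\xi=W_4-W$. The coefficients are analytic in $\mu$ and vanish at $\mu_0$. Moreover $b_0$ has a simple zero there, because $h'=0$ and $\partial_\mu h>0$. We take
\[z=\frac\xi{1+(b_1/b_0)\xi},\qquad \eps=\frac{b_0^2}{b_0+b_1^2},\qquad q=2 .\]
Again $\eps$ is an analytic coordinate on the line. For $\eps>0$ the points $w<W_4<W_+$ correspond to $z=\sqrt\eps,\,0,\,-\sqrt\eps$.

In both cases $Bh\,\partial_W$ is a positive analytic multiple of $z(\eps-z^q)\partial_z$. So Lemma \ref{unfold} applies, with $y^\Gamma$ given by $\Gamma$. Alternative (a) places all nearby points of the half-line in $\mathcal A$.

In alternative (b), $\Gamma$ continues analytically into the supersonic region, and we must show that it escapes. The solution $y^S$ gives a trajectory $Y=Y^S(W)$ over $(w,\bar W)$. On it $\delta<0$ and $g=Bh/\Pi<0$. Hence $\delta,g<0$ throughout $\{w<W\leq\bar W,\ 0\leq Y<Y^S(W)\}$. Where $h<0$ in this set, $J=B/(A-h/\delta)$ increases with $\delta$. So the continuation of $\Gamma$ starts below $Y^S$, and $\log(Y^S/Y)$ increases along it. It therefore reaches $W=\bar W$ strictly below $Y^S$, and escapes.
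\end{proof}

\subsection{Analyticity does not persist}
\begin{proposition}\label{rigid}
The set $\mathcal A$ contains no non-trivial segment of a line $\kappa=\mathrm{const}$.
\end{proposition}

We show that analyticity on a segment would propagate to a non-physical parameter value at which it demonstrably fails.

\begin{proof}
\emph{Step 1: extending the parameter interval.} We may fix $\kappa>-\min\{n,\gamma m\}$. The values of $\mu$ with $N>2\mu$ and $\kappa>\kappa_*$ correspond monotonically to an interval $0<w<w^\sharp$, where $w^\sharp<1$, through
\[\mu=aw,\qquad a=\frac{\kappa+\gamma m(1-w)}{\gamma+(2-\gamma)w}.\]
Put $w_0=-\gamma$ if $\gamma\leq2$, and $w_0=0$ if $\gamma>2$. We use these formulas on all of $I=[w_0,w^\sharp)$, so that $\mu$ may be negative. On $I$ we have $a>0$, $D:=a-mw>0$, and
\begin{equation}\label{Tw}
T=\gamma(1-w)(a-m)+aw+n+1>0 .
\end{equation}

Set $W=wX$ and $Y=wU$, and divide \eqref{poly} by $w$. This gives the family
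\begin{equation}\label{scaled}
\begin{gathered}
\dot X=X\hat g,\qquad \dot U=U\big((U-X)B-\gamma\hat g\big),\\
\hat g=(U-X)A-(1-X)(a-mwX),
\end{gathered}
\end{equation}
which is analytic in $w$ near $I$. Here $A$ and $B$ are evaluated at $wX$, and both are positive for $0\leq X\leq1$. There is a saddle at $(0,\gamma a/N)$. There is a sink at $(1,1)$, with trace $-T$, determinant $B(w)D$, and no vertical eigenvector.

As in Lemma \ref{arc}, $\hat g>0$ on the unstable manifold of the saddle as long as $X<1$, and $UX^\gamma$ is increasing and bounded. So this manifold is an analytic graph $U_w(X)>X$ over $[0,1)$, with a finite limit $U_w(1-)\geq1$. The condition $U_w(1-)>1$ is open in $w$, since the orbit then crosses $\{X=1\}$ transversally.

Let $\mathcal A_\kappa$ be the set of $w\in I$ for which $U_w(1-)=1$ and $U_w$ is analytic at $X=1$. We must show that it contains no interval.

\emph{Step 2: $w_0\notin\mathcal A_\kappa$.} Let $\gamma\leq2$ and $w=-\gamma$. Then $T<\gamma^2a+1$ by \eqref{Tw}, while $B(w)>2\gamma(a+1)$ and $D>a+1$. Hence
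\[4B(w)D>8\gamma(a+1)^2\geq\gamma^4(a+1)^2>T^2 .\]
The sink is a focus, and no graph ends there.

Let $\gamma>2$ and $w=0$. Then $\eta>0$, $A=1+a$ is constant, $N=\gamma a-\eta$, and
\[X(AU-X-a)U'=U(\gamma a-NU-\eta X).\]
Write $U=u_0-\sum_{j\geq1}u_jX^j$ with $u_0=\gamma a/N$, and put $d_j=(Au_0-a)j+\gamma a>0$. Comparing coefficients gives $d_1u_1=\eta u_0$ and
\begin{equation}\label{rec}
d_ju_j=(j-1-\eta)u_{j-1}+\big(\tfrac12Aj+N\big)\sum_{i=1}^{j-1}u_iu_{j-i}\qquad(j\geq2).
\end{equation}
Since $d_1<(A+N)u_0$, we have $(A+N)u_1>\eta$. Induction then gives $u_j>0$ for all $j$.

If $0\in\mathcal A_\kappa$, Pringsheim's theorem shows that the series converges at some $X_1>1$. Fix $i_0$. For $j\geq j_0>\max\{2i_0,1+\eta\}$, \eqref{rec} gives
\[\Big(Au_0-a+\frac{\gamma a}{j_0}\Big)u_j\geq\Big(1-\frac{1+\eta}{j_0}\Big)u_{j-1}+A\sum_{i=1}^{i_0}u_iu_{j-i}.\]
Multiply by $X_1^j$, sum over $j\geq j_0$, and divide by $\sum_{j\geq j_0}u_jX_1^j$. Letting $j_0\to\infty$ and then $i_0\to\infty$, we find $AU(X_1)-X_1-a\geq0$. But $AU-X-a$ is strictly decreasing on $[0,X_1]$ and vanishes at $X=1$, a contradiction.

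\emph{Step 3: resonances are simple.} Suppose that the eigenvalue ratio at the sink is an integer $k\geq2$ for some $w\in I$. We claim that the ratio has a non-zero derivative there. Write $B=B(w)$. Then $T^2/(BD)=(k+1)^2/k\geq\frac92$, so
\begin{equation}\label{amgm}
\frac{BD}T\leq\frac{\sqrt{2BD}}3\leq\frac B{12}+\frac{2D}3 .
\end{equation}
Put $\vartheta=\frac2\gamma-1$ and $\varpi=1+\vartheta w>0$. Along $I$ we have
\[\frac{dw}{d\mu}=\frac\varpi D,\qquad \frac{dT}{d\mu}=-1,\qquad
\frac{dB}{d\mu}=-2-\frac{2K\varpi}D,\qquad \frac{dD}{d\mu}=-\vartheta-\frac{2m\varpi}D .\]
Therefore
\begin{equation}\label{deriv}
\frac{BD}2\,\frac d{d\mu}\log\frac{T^2}{BD}=D+K(1+\vartheta W_4)+\frac{m\varpi B}D-\frac{BD}T .
\end{equation}
We show that this is positive.

If $\gamma\leq2$, then $\vartheta W_4\geq0$. Also $B=2(K-1-(a+K)w)\leq6K+4D$, because $w\geq-2$, and $a\leq D$ when $w\leq0$. By \eqref{amgm}, the right side of \eqref{deriv} is at least $K/2$.

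If $\gamma>2$, then $w\geq0$, $K(1+\vartheta W_4)>2K/\gamma$, and $\varpi\geq\max\{1-w,2/\gamma\}$. When $D\leq2m(1-w)$ we have $m\varpi B/D\geq B/2$, and \eqref{amgm} suffices. Otherwise $a-m=D-m(1-w)>D/2$. Then \eqref{Tw} and $B<2K(1-w)$ give
\[\frac{BD}T<\frac B{\gamma(1-w)}+\frac{mB}{\gamma(a-m)}<\frac{2K}\gamma+\frac{m\varpi B}D .\]
This proves the claim.

\emph{Step 4: propagation.} Suppose $(w_1,w_2)\subset\mathcal A_\kappa$, with $w_1\geq w_0$ minimal. We show that $\mathcal A_\kappa$ contains a neighborhood of $w_1$ in $I$. This forces $w_1=w_0\in\mathcal A_\kappa$, contradicting Step 2.

By Step 1, $U_{w_1}(1-)=1$. So the sink has real eigenvalues at $w_1$, and Section \ref{nf} applies. Fix $X_2<1$ close to $1$, and let $\xi(w)\neq0$ be the normal form coordinates of the point $(X_2,U_w(X_2))$. They are analytic in $w$ near $w_1$.

In the case \eqref{nf1}, an orbit lies on a regular analytic arc through the sink only if it lies on an eigendirection. So the analytic function
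\begin{equation}\label{det}
\det\big(\xi(w),\mathsf M(w)\xi(w)\big)
\end{equation}
vanishes for $w>w_1$, and hence identically. The forward orbit of $\xi(w)$ is then $\{l\xi(w):0<l\leq1\}$.

In the case \eqref{nf2}, the corresponding condition is
\[\xi_1\big[(e_2-ke_1)\xi_2-e_3\xi_1^k\big]=0 .\]
So one of the two factors vanishes identically in $w$. If $\xi_1\equiv0$, the orbit is again $\{l\xi(w)\}$. If the second factor vanishes identically, then $\xi_1(w_1)\neq0$. Otherwise $\xi_2(w_1)\neq0$, and $e_2-ke_1$ would vanish to order at least $k$ at $w_1$, contrary to Step 3. The orbit is then $\{(l\xi_1(w),l^k\xi_2(w)):0<l\leq1\}$.

In each case the orbit is parametrized analytically in $(l,w)$ up to $l=0$, where it is regular and tangent to an eigenvector. At $w=w_1$ we have $dX/dl<0$ on $[0,1]$, and this persists for nearby $w$. Hence all these $w$ belong to $\mathcal A_\kappa$.
\end{proof}

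\begin{remark}\label{twopar}
The argument for \eqref{det} also applies with both parameters free. Near a point of $\mathcal A$ at which the eigenvalue ratio is not an integer, $\mathcal A$ is therefore the zero set of an analytic function of $(\mu,\kappa)$. By Proposition \ref{rigid}, this function is not identically zero.
\end{remark}

\section{Concluding argument}\label{conclude}
\subsection{Proof of (iv)}\label{pf4}
Let $\gamma\leq\frac n{n-1}$, so that $\eta\leq0$ and $\gamma\leq2$. Assume $1<\lambda<K$ and $\kappa\geq\kappa_*$. By \eqref{Psi1} with $z=w$, we have $\Psi_1<0$ for all $W\geq0$. Comparing \eqref{ends} and \eqref{Psi1} at $W=0$ gives
\[N>\gamma\mu/w+(2-\gamma)\mu>2\mu .\]
Solutions cross the line $Y=w$ only downward, so $\Gamma$ stays below it and lands at $P_6$. The strong direction has $\ell>1$, so $\Gamma$ does not land along it.

Let $\kappa>\kappa_*$. Then $P_6$ is a node with $\nu>1$, and the supersonic strong branch starts and stays below $Y=w$. On this line, for $w<W\leq W_4$, the inequality $\Psi_1<0$ gives $\gamma W_s>B\geq0$, and hence $g<0$. So $g<0$ for $0\leq Y\leq w$ as well, and the branch escapes. Lemma \ref{node} provides cavity flows.

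Let $\kappa=\kappa_*$, and suppose that a cavity flow exists. By Proposition \ref{first}, $w<W_4$, so $w$ is a double zero of $h$. Whenever the flow is sonic we thus have $W=w$ and, by \eqref{sys},
\[(\gamma+1)W_s+\delta_s=B>0 .\]
At the first such time $\Gamma$ is tangent to the center direction $\{\delta=0\}$. So $\delta_s=0$ and $0<W_s=B/(\gamma+1)<A$. Immediately afterwards $W>w$ and $\delta=h/(A-W_s)>0$. Since $g>0$ on $\{W=w,\ \delta>0\}$, we have $W>w$ until the next sonic time, which must exist. At that time $\delta_s\leq0$, and hence $W_s>0$. This is impossible, since $W$ returns to $w$ from above. Together with (i), this proves the characterization.

Now let $\gamma>\frac n{n-1}$, so that $\eta>0$. Take $N=1$ and $\mu$ small; then \eqref{nec} holds strictly. As $\mu\to0$, at $P_6$ we have
\[T^2\to4,\qquad -4Bh'\to4(\gamma+\eta)(1+\eta)/\gamma>4 .\]
So $P_6$ is a focus, and $\Gamma$ does not land there.

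For any fixed $\kappa>-\min\{n,\gamma m\}$ we have $\gamma mW_+\to N+\eta$ as $\mu\to0$. By \eqref{Psi1} with $z=W_+$,
\begin{equation}\label{smallmu}
\Psi_1<0\ \text{ on }[0,W_+]\quad\text{for small }\mu .
\end{equation}
So $\Gamma$ stays below the line $Y=W_+$. For $W_-<W<W_+$, the speed $W_s=A+|h|/\delta$ is larger on $\Gamma$ than on this line, and hence $Y_s=Y(B-\gamma W_s)/W<0$. Thus $\Gamma$ does not land at $P_8$ either, and there is no cavity flow. \qed

\subsection{Proof of (ii)}\label{pf2}
Fix $\kappa>-\min\{n,\gamma m\}$. Define $\mu_*$ by $\kappa_*(1+\mu_*)=\kappa$, and put $\mu^\sharp=\min\{\mu_*,N/2\}$. We consider $\Gamma$ at $\mu=\mu^\sharp$. By Lemma \ref{arc}, if it lands then $\mu^\sharp=\mu_*<N/2$, and it lands at $P_6$. So there are three cases.

\emph{Case 1: $\Gamma$ overshoots.} By \eqref{smallmu} it does not overshoot for small $\mu$. Lemma \ref{shoot}(b) gives an analytic cavity flow.

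\emph{Case 2: $\Gamma$ lands at $P_6$ along the strong direction.} By \eqref{speed} it arrives at a finite value of $s$, so Lemma \ref{triangle} excludes $w=W_4$. Hence $w=W_+<W_4$, and Lemma \ref{shoot}(a) gives an analytic cavity flow.

\emph{Case 3: $\Gamma$ lands at $P_6$, but not along the strong direction.} Propositions \ref{alternative} and \ref{rigid} give analytic cavity flows for a sequence $\mu_j\uparrow\mu_*$.

If $\gamma\leq\frac n{n-1}$, Section \ref{pf4} shows that Case 3 holds. In Cases 1 and 2 we have $W_+<W_4<1$. Then $h(1)>0$, and so $\kappa<2\mu=2mW_-W_+<2m$. Hence Case 3 also holds whenever $\kappa\geq2m$. \qed

\subsection{Proof of (iii)}
Fix $\mu\in(0,K-1)$ and let $\kappa\to\infty$. Then $w=O(1/N)$ and $h'(w)=O(N)$, while $T\sim N$. So $P_6$ is a node, and $\nu\to\infty$.

Choose $W_1\in(0,W_4)$, independent of $\kappa$, such that $8KW_1<(\gamma-1)\mu$ and the derivative of $W(1-W)(W+\mu)$ is at least $\mu/2$ on $[0,W_1]$. Take $\kappa$ so large that $w<W_1$. On the curve $YW=w^2$, for $0<W\leq W_1$,
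\[W_s=\frac{W(1-W)(W+\mu)-w^2A}{W^2-w^2}\geq\frac\mu{4W_1},\]
because the numerator vanishes at $w$ and has derivative at least $\mu/2$. Hence $W(\log YW)_s=B-(\gamma-1)W_s<0$ on this curve. Its tangent at $P_6$ has $\ell=2$, so also $\Psi_2(w)<0$.

It follows that $\Gamma$ stays below the curve and lands at $P_6$ along the weak direction. The supersonic strong branch also stays below the curve, where $g<0$. It reaches $W=W_1$ with $NY\leq Nw^2/W_1\to0$.

In the variables $(W,NY)$, and away from $W=0$, the system \eqref{sys} depends smoothly on $1/N$ up to $1/N=0$. The limiting solution has $NY\equiv0$ and $W_s=(1-W)(W+\mu)/W$, and it crosses $W=W_4$ with $g<0$. So the strong branch escapes for large $\kappa$. Lemma \ref{node} gives $C^k$ cavity flows, which are non-isentropic since $\kappa>0$.

For the last assertion, let $\mu\neq\mu_0$, and consider $\Gamma$ at $\kappa=\max\{\kappa_*,2\mu-n\}$. The three cases of Section \ref{pf2} arise again. For large $\kappa$ there is no overshooting, so Cases 1 and 2 give an analytic cavity flow by Lemma \ref{shoot}. If there is no analytic cavity flow with this $\mu$, then Case 3 holds, and by Proposition \ref{alternative} the set $\mathcal A$ contains a segment $\{\mu\}\times(\kappa_*,\kappa_1)$.

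The eigenvalue ratio tends to infinity as $\kappa\downarrow\kappa_*$, so it is not an integer at some point of this segment. By Remark \ref{twopar}, this point is interior to a closed rectangle with rational vertices that is fully crossed by only finitely many segments $\{\mu=\mathrm{const}\}$ contained in $\mathcal A$, ours among them. There are countably many such rectangles, and hence only countably many such $\mu$. This completes the proof of Theorem \ref{thm}. \qed

\section{Concrete choices of parameters}\label{examples}
Part (iv) covers $\gamma\leq2$ in two dimensions and $\gamma\leq\frac32$ in three. It therefore contains three of the six examples in \cite{jt}, all of which have $\kappa=-0.01$. For their values of $\lambda$, the exact condition for existence is as follows (thresholds rounded):
\begin{enumerate}
\item $n=3$, $\gamma=\frac75$, $\lambda=1.16$: \ $\kappa>-1.119$;
\item $n=2$, $\gamma=\frac53$, $\lambda=1.09$: \ $\kappa>-0.637$;
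\item $n=2$, $\gamma=\frac75$, $\lambda=1.06$: \ $\kappa>-0.678$.
\end{enumerate}

For a spherical cavity in air with uniform density at infinity ($n=3$, $\gamma=\frac75$, $\kappa=0$), cavity flows exist exactly for $1<\lambda<1+\mu_*$. Here $\mu_*\approx0.289$ is the positive root of $23\mu^2+66\mu-21=0$. Analytic flows exist for a sequence of exponents increasing to $1+\mu_*$.

Finally, an analytic flow is sometimes available in closed form. Let $n\geq3$, $\gamma>\frac n{n-2}$, and
\[\mu=\frac{(n-2)\gamma-n}{2(\gamma+1)},\qquad \kappa=\frac{2\gamma\mu}{\gamma-1}-n .\]
Substitution in \eqref{poly} shows that the line $Y=\frac{\gamma-1}2(1-W)$ is invariant. It joins $P_2$ to $P_1$, with $W_s>0$, and crosses the sonic line at $W=\frac{\gamma-1}{\gamma+1}$.

\begin{thebibliography}{99}
\bibitem{bru} N.~N. Brushlinskaya, \emph{Finiteness theorem for families of vector fields in the neighborhood of a Poincar\'e-type singularity}, Funct. Anal. Appl. \textbf{5} (1971), 177--181.
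\bibitem{bk} K.~V. Brushlinskii and Ya.~M. Kazhdan, \emph{On auto-models in the solution of certain problems of gas dynamics}, Russian Math. Surveys \textbf{18} (1963).
\bibitem{bcg} T. Buckmaster, G. Cao-Labora, and J. G\'omez-Serrano, \emph{Smooth imploding solutions for 3D compressible fluids}, Forum Math. Pi \textbf{13} (2025).
\bibitem{csv} J. Chen, S. Shkoller, and V. Vicol, \emph{Smooth and stable Euler implosions}, arXiv:2605.00808.
\bibitem{dla} F. Dumortier, J. Llibre, and J.~C. Art\'es, \emph{Qualitative theory of planar differential systems}, Springer, 2006.
\bibitem{gud} G. Guderley, \emph{Starke kugelige und zylindrische Verdichtungsst\"osse in der N\"ahe des Kugelmittelpunktes bzw. der Zylinderachse}, Luftfahrtforschung \textbf{19} (1942).
\bibitem{hille} E. Hille, \emph{Ordinary differential equations in the complex domain}, Wiley, 1976.
\bibitem{hun} C. Hunter, \emph{On the collapse of an empty cavity in water}, J. Fluid Mech. \textbf{8} (1960), 241--263.
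\bibitem{iy} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Amer. Math. Soc., 2008.
\bibitem{jls} J. Jang, J. Liu, and M. Schrecker, \emph{On self-similar converging shock waves}, Arch. Ration. Mech. Anal. \textbf{249} (2025), article 24.
\bibitem{jt} H.~K. Jenssen and C. Tsikkou, \emph{Non-isentropic cavity flow for the multi-d compressible Euler system}, Nonlinearity \textbf{39} (2026); arXiv:2509.16435.
\bibitem{kim} J. Kim, \emph{On smooth self similar solution to compressible Euler equation with physical vacuum}, arXiv:2608.30443.
\bibitem{ks} K.~U. Kristiansen and P. Szmolyan, \emph{Analytic weak-stable manifolds in unfoldings of saddle-nodes}, arXiv:2403.01488.
\bibitem{laz} R.~B. Lazarus, \emph{Self-similar solutions for converging shocks and collapsing cavities}, SIAM J. Numer. Anal. \textbf{18} (1981), 316--371.
\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel, \emph{On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles}, Ann. of Math. \textbf{196} (2022), 567--778.
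\bibitem{rt} C. Rousseau and L. Teyssier, \emph{Analytical moduli for unfoldings of saddle-node vector fields}, Mosc. Math. J. \textbf{8} (2008); arXiv:math/0702214.
\bibitem{sed} L.~I. Sedov, \emph{Similarity and dimensional methods in mechanics}, Academic Press, 1959.
\end{thebibliography}

\end{document}
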